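\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal T_{2n-1}}
\begin{document}

\begin{center}
\textbf{\Large Exact values of widths and best approximations of classes of generalized Poisson integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the Kolmogorov widths and the best trigonometric approximations in $L_s$ of classes of convolutions of the unit ball of $L_p$ with generalized Poisson kernels. The values are exact in all sufficiently large dimensions, for all parameters of the kernel and all $1\le s\le p\le\infty$. The same formula holds for $p<s$ if $q^2<s'/p'$, where $q$ is the limit of the ratios of consecutive coefficients of the kernel. This threshold cannot be increased. For the remaining exponents we obtain asymptotic equalities for the best approximations.

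\vskip 3mm
\noindent{\bf Math Subject Classifications} 41A46, 42A10, 30H10.
\end{abstract}

{\bf 1. Introduction.}
We work in the spaces $L_p$, $1\le p\le\infty$, of real $2\pi$--periodic functions. The norm $\|\cdot\|_p$, the scalar product $\langle\cdot,\cdot\rangle$, convolutions and Fourier coefficients are taken with respect to the measure $dt/2\pi$. We put $\frac1p+\frac1{p'}=1$ and $\gamma_p=\|\cos t\|_p$.

For a positive summable sequence $\psi(k)$ and $\beta\in\mathbb R$ set
$$
K(t)=2\sum_{k=1}^\infty\psi(k)\cos(kt-\theta),\qquad \theta=\frac{\beta\pi}2 .
$$
The class $C^\psi_{\beta,p}$ (see \cite{Step}) consists of the functions $c+K*\varphi$, where $c\in\mathbb R$, $\|\varphi\|_p\le1$, $\varphi\perp1$. The choice $\psi(k)=e^{-\alpha k^r}$, $\alpha,r>0$, gives the classes $C^{\alpha,r}_{\beta,p}$ of generalized Poisson integrals. Their elements are Gevrey functions for $r<1$, analytic functions for $r=1$ and entire functions for $r>1$. The choice $\psi(k)=k^{-r}$ gives the Weyl--Nagy classes $W^r_{\beta,p}$.

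Let $\T$ be the space of trigonometric polynomials of degree less than $n$. For a class $\mathfrak N$ we study the best approximations
$$
E_n(\mathfrak N)_s=\sup_{f\in\mathfrak N}E_n(f)_s,\qquad E_n(f)_s=\inf_{T\in\T}\|f-T\|_s,
$$
and the Kolmogorov, Gelfand and linear widths
$$
d_N(\mathfrak N)_s=\inf_{X}\sup_{f\in\mathfrak N}\inf_{u\in X}\|f-u\|_s,\qquad
d^N(\mathfrak N)_s=\inf_{Y}\sup_{f\in\mathfrak N\cap Y}\|f\|_s,
$$
$$
\lambda_N(\mathfrak N)_s=\inf_U\sup_{f\in\mathfrak N}\|f-Uf\|_s .
$$
Here $X\subset L_s$ is a subspace of dimension at most $N$, $Y$ is a closed subspace of codimension at most $N$, and $U$ is a bounded linear operator of rank at most $N$. For $s=\infty$ one may use either $L_\infty$ or $C$. To pass to norms defined by the measure $dt$, multiply these quantities for $C^\psi_{\beta,p}$ by $(2\pi)^{1/s-1/p}$.

Serdyuk and Stepanyuk \cite{SS} found the asymptotics of the uniform error of Fourier sums on $C^{\alpha,r}_{\beta,p}$ for $0<r<1$. They could compare this error with best approximations and widths only in order. We recall what is known about these optimal errors.

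For $p=s=\infty$ and $p=s=1$, exact best approximations follow from the sign conditions of Nagy \cite{Nagy} and Nikol'skii \cite{Nik}. These conditions have been verified for $r=1$ \cite{Shev}, for $r>1$ and large $n$, and for $r<1$ and integer $\beta$; see the survey in \cite{Ser26}.

Exact lower bounds for widths usually rest on the counting of sign changes \cite{Pin}. In this way Buslaev and Tikhomirov \cite{BT} treated Sobolev classes for $s\le p$. Poisson kernels, however, may increase the number of sign changes. Kushpel' \cite{Kush} introduced a spline method for such kernels. It gave $d_{2n}$ and $d_{2n-1}$ for $p=s=\infty$, and $d_{2n-1}$ for $p=s=1$, when the coefficients decay at a sufficiently fast geometric rate \cite{Shev,StSer,Ser99}. Serdyuk and Bodenchuk \cite{SB} extended this to $r=1$, all $\alpha,\beta$ and large $n$.

For $r>1$ and $s=\infty$, Serdyuk and Sokolenko obtained asymptotic equalities for the best approximations \cite{SSok1} and, when $p=2$, for the widths \cite{SSok2}.

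For $0<r<1$, order estimates are given in \cite{Tem,SS2}, and Serdyuk \cite{Ser04} found the asymptotics of the best approximations for $p=s\in\{1,\infty\}$. We know of no exact value of a width in this case, apart from those given by Hilbert space methods.

In this paper we prove that for all $\alpha,r>0$, $\beta\in\mathbb R$ and all sufficiently large $n$
\begin{equation}
d_{2n}(C^{\alpha,r}_{\beta,p})_s=d_{2n-1}(C^{\alpha,r}_{\beta,p})_s=E_n(C^{\alpha,r}_{\beta,p})_s
=\sup_{\substack{\|\varphi\|_p\le1\\ \varphi(t+\pi/n)=-\varphi(t)}}\|K*\varphi\|_s \tag{1}
\end{equation}
whenever $s\le p$. For $r\ge1$ the equalities (1) extend into the region $p<s$, which contains the uniform metric with $p<\infty$. The boundary of this extension is determined by Weissler's hypercontractive inequality \cite{Weis}.

The closest analogue concerns restrictions of the unit ball of the complex Hardy space $H^p$ to a compact subset of the disc. Fisher and Stessin \cite{FS} found their widths for $s\le p$, and for $p<s<\infty$ when the subset is small. The combination of Blaschke products with Borsuk's theorem is due to Fisher and Micchelli \cite{FM}; see also \cite{Osip}. We use it differently: a real extremal function is composed with a Blaschke product, and the convexity of $\psi$ replaces the counting of zeros. The averaging in the first step of Section 5 is in the spirit of Jodeit's extension of multipliers \cite{Jod}.

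\vskip 8mm
{\bf 2. Formulation of main results.}
Call a function {\it alternating} if $\varphi(t+\pi/n)=-\varphi(t)$. The operator
$$
A_n\varphi=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^j\varphi\Big(\cdot+\frac{j\pi}n\Big)
$$
is a projection of norm one onto the alternating functions. Put
$$
K_n(t)=A_nK(t)=2\sum_{\nu=0}^\infty\psi((2\nu+1)n)\cos((2\nu+1)nt-\theta),
$$
$$
\Lambda_n(p,s)=\sup_{\|\varphi\|_p\le1}\|K_n*\varphi\|_s .
$$
Thus $\Lambda_n(p,s)$ is the right-hand side of (1). Duality and reflection give
$$
\Lambda_n(p,s)=\Lambda_n(s',p'),\qquad \Lambda_n(p,\infty)=\|K_n\|_{p'} .
$$
Separating the first harmonic, we also get
\begin{equation}
|\Lambda_n(p,s)-2\gamma_{p'}\gamma_s\psi(n)|\le2\sum_{\nu\ge1}\psi((2\nu+1)n). \tag{2}
\end{equation}

Let $R$ be a sufficiently large absolute constant, which is fixed in the proofs. Denote by $\mathfrak R$ the set of positive functions $\psi$ on $[\frac12,\infty)$ such that on some half-line $[t_0,\infty)$
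$$
\psi\in C^3,\quad \psi''\ge0,\quad\psi'''\le0,\quad
\rho(t):=-\frac{t\psi'(t)}{\psi(t)}\ \text{ is nondecreasing},\quad \rho(t)\ge2R .
$$
This set contains $e^{-\alpha t^r}$ for all $\alpha,r>0$. It also contains more slowly decreasing functions, such as $e^{-\alpha\ln^2t}$ and $t^{-r}$ with $r\ge2R$.

{\bf Theorem 1.} {\it Let $\psi\in\mathfrak R$. There is $n_0=n_0(\psi)$ such that for $n\ge n_0$, $\beta\in\mathbb R$ and all $1\le p,s\le\infty$
\begin{equation}
\min\{d_{2n}(C^\psi_{\beta,p})_s,\ d^{2n}(C^\psi_{\beta,p})_s\}\ge\Lambda_n(p,s). \tag{3}
\end{equation}
If $s\le p$, then
\begin{equation}
P_{2n}(C^\psi_{\beta,p})_s=P_{2n-1}(C^\psi_{\beta,p})_s=E_n(C^\psi_{\beta,p})_s=\Lambda_n(p,s), \tag{4}
\end{equation}
where $P_N$ is any of the widths $d_N,d^N,\lambda_N$. One linear method with values in $\T$ attains these values for all $s\le p$. If $t_0=\frac12$, one may take $n_0=1$.}

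{\bf Theorem 2.} {\it Let $\psi\in\mathfrak R$, $\psi(k+1)/\psi(k)\to q$ and $1\le p<s\le\infty$. If $q^2<s'/p'$, then for $n\ge n_1(\psi,p,s)$ and $\beta\in\mathbb R$
\begin{equation}
d_{2n}(C^\psi_{\beta,p})_s=d_{2n-1}(C^\psi_{\beta,p})_s=E_n(C^\psi_{\beta,p})_s=\Lambda_n(p,s). \tag{5}
\end{equation}
If $q^2<p/s$, then $d^{2n}(C^\psi_{\beta,p})_s=d^{2n-1}(C^\psi_{\beta,p})_s=\Lambda_n(p,s)$ for $n\ge n_1(\psi,p,s)$.}

For $1\le a<b\le\infty$ and $0\le q<1$ define the following constants for the Hardy spaces of the disc and of the upper half-plane:
$$
H_{a,b}(q)=\sup_{\|G\|_{H^a}\le1}\|G(qe^{it})\|_b,\qquad
\mathcal H_{a,b}=\sup_{\|f\|_{H^a(\mathbb C_+)}\le1}\|f(\cdot+i)\|_{L_b(\mathbb R)} .
$$
On the line we use Lebesgue measure. Weissler's theorem \cite{Weis} states that for $b<\infty$
\begin{equation}
H_{a,b}(q)=1\quad\text{if and only if}\quad q^2\le a/b . \tag{6}
\end{equation}
The classical formulas for point evaluations give $H_{a,\infty}(q)=(1-q^2)^{-1/a}$ and $\mathcal H_{a,\infty}=(4\pi)^{-1/a}$, so (6) holds for $b=\infty$ too.

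{\bf Theorem 3.} {\it Let $\alpha,r>0$, $\beta\in\mathbb R$ and $1\le p<s\le\infty$. Then, as $n\to\infty$,
\begin{equation}
E_n(C^{\alpha,r}_{\beta,p})_s\sim2\gamma_{p'}\gamma_s\,e^{-\alpha n^r}H_{s',p'}\big(e^{-\alpha rn^{r-1}}\big). \tag{7}
\end{equation}
For $0<r<1$ this takes the form}
\begin{equation}
E_n(C^{\alpha,r}_{\beta,p})_s\sim2\gamma_{p'}\gamma_s\,\mathcal H_{s',p'}\,e^{-\alpha n^r}\Big(\frac{2\pi n^{1-r}}{\alpha r}\Big)^{\frac1p-\frac1s}. \tag{8}
\end{equation}

For $p=1$, $s=\infty$ the right-hand side of (8) is half of the leading term for Fourier sums found in \cite{SS}.

{\bf Corollary 1.} {\it Let $\alpha>0$ and $\beta\in\mathbb R$. The equalities {\rm(1)} hold for all large $n$ in each of the following cases:

{\rm(a)} $r>0$ and $1\le s\le p\le\infty$;

{\rm(b)} $r=1$, $1<p<s\le\infty$ and $e^{-2\alpha}<s'/p'$;

{\rm(c)} $r>1$ and $1<p<s\le\infty$.

\noindent If $p<s$ and either $r<1$, or $r=1$ and $e^{-2\alpha}>s'/p'$, then the last equality in {\rm(1)} fails for all large $n$.}

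{\bf Proof of corollary 1.} We have $q=e^{-\alpha}$ for $r=1$ and $q=0$ for $r>1$. Hence (a)--(c) follow from theorems 1 and 2. The last assertion follows from (2) and (6)--(8). Corollary 1 is proved.

For example, if $q=e^{-\alpha}<1/\sqrt2$, then for large $n$
$$
d_{2n}(C^{\alpha,1}_{\beta,2})_\infty=d_{2n-1}(C^{\alpha,1}_{\beta,2})_\infty=E_n(C^{\alpha,1}_{\beta,2})_\infty=\frac{\sqrt2\,q^n}{\sqrt{1-q^{4n}}}.
$$
The proof of theorem 2 also applies to classes of high finite smoothness.

{\bf Corollary 2.} {\it Let $1<p<s\le\infty$ and $\varkappa>\frac12\ln(p'/s')$. Then {\rm(5)} holds for the classes $W^r_{\beta,p}$ whenever $n\ge n_2(p,s,\varkappa)$, $r\ge\varkappa n$ and $\beta\in\mathbb R$.}

\vskip 8mm
{\bf 3. Proof of theorems 1 and 2.}
We use three lemmas, which are proved in Sections 4--6. Periodic functions are identified with functions of $z=e^{it}$. If $B$ is a finite Blaschke product with $B(0)=0$, then $B^m\perp1$ for $m\ne0$. Hence $B$ preserves the measure on the circle, and composition with $B$ preserves mean values and all $L_p$ norms.

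{\bf Lemma 1.} {\it Let $\psi\in\mathfrak R$ and $n\ge n_0(\psi)$, where $n_0\ge 2t_0$, and $n_0=1$ if $t_0=\frac12$. Let $\varphi,g$ be real trigonometric polynomials with only odd harmonics, such that $\|\varphi\|_p\le1$, $\|g\|_{s'}\le1$ and
$$
J:=\langle K*\varphi(z^n),g(z^n)\rangle\ge\psi(n)/2 .
$$
Then $\|c+K*(\varphi\circ B)\|_s\ge J$ for every $c\in\mathbb R$ and every Blaschke product $B$ of degree at most $n$ with $B(0)=0$.}

{\bf Lemma 2.} {\it Let $\psi\in\mathfrak R$ and $n\ge2t_0$. There is $T\in\T$ such that for all $1\le s\le p\le\infty$ and $\varphi\in L_p$}
$$
\|(K-T)*\varphi\|_s\le\Lambda_n(p,s)\|\varphi\|_p .
$$

{\bf Lemma 3.} {\it Let $1\le a<b<\infty$ and $0\le q<\sqrt{a/b}$. Let $n\to\infty$ along a sequence, where $\psi$ and $\beta$ may depend on $n$. Suppose that the numbers $w_j=\psi(n+j)/\psi(n)$ satisfy $w_j\to q^j$ for each $j\ge1$, and $w_j=O(j^{-6})$ uniformly in $n$. Then for all large $n$ in the sequence}
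$$
\|K*g\|_b\le\Lambda_n(a,b)\|g\|_a,\qquad g\in L_a,\quad g\perp\T .
$$

We first prove (3). Testing on $\cos nt$ gives $\Lambda_n(p,s)\ge2\psi(n)/\pi$. By taking Fej\'er means of a nearly extremal pair, we can choose $\varphi,g$ as in lemma 1 with $J$ arbitrarily close to $\Lambda_n(p,s)$.

Let $\xi$ belong to the unit sphere $S^{2n-1}$ of $\mathbb C^n$. By the Carath\'eodory--Fej\'er theorem (see \cite{Gar}), there is a unique function of least $H^\infty$ norm whose first $n$ Taylor coefficients are the coordinates of $\xi$. It equals $\sigma(\xi)b_\xi$, where $\sigma(\xi)$ is this least norm and $b_\xi$ is a Blaschke product of degree less than $n$. The function $\sigma$ is a norm on $\mathbb C^n$. Uniqueness and weak compactness show that $\xi\mapsto b_\xi$ is odd and weakly continuous in $H^2$. It is norm continuous because $\|b_\xi\|_2=1$. Therefore
$$
f_\xi=K*\big(\varphi\circ(zb_\xi)\big)\in C^\psi_{\beta,p}
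$$
defines an odd continuous map $S^{2n-1}\to C$. By lemma 1, the norm of $f_\xi$ in the quotient space $L_s/\mathbb R$ is at least $J$.

Let $X$ have dimension at most $2n$ and finite deviation from the class. Then $X$ contains the constants, so $\dim X/\mathbb R\le2n-1$. Add to the norm of $L_s/\mathbb R$ the term $\varepsilon(\sum_{k\ne0}k^{-2}|\widehat f(k)|^2)^{1/2}$. The new norm is strictly convex, so the metric projection onto $X/\mathbb R$ is odd and continuous. By Borsuk's theorem it vanishes at some $f_\xi$. The original distance from this $f_\xi$ to $X$ is at least $J/(1+2\varepsilon)$. This proves (3) for $d_{2n}$.

Now let $Y$ be the common kernel of functionals $\ell_1,\dots,\ell_{2n}$. If $1\in Y$, the supremum over $Y\cap C^\psi_{\beta,p}$ is infinite. Otherwise we may assume that $\ell_1(1)=1$ and $\ell_i(1)=0$ for $i>1$. By Borsuk's theorem, $\ell_2,\dots,\ell_{2n}$ vanish at some $f_\xi$. Then $f_\xi-\ell_1(f_\xi)\in Y$, and this function has norm at least $J$. This completes the proof of (3).

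For $s\le p$, lemma 2 shows that the linear method $c+K*\varphi\mapsto c+T*\varphi$ has error at most $\Lambda_n(p,s)$. This method is a Fourier multiplier with values in $\T$. Since $d_N,d^N\le\lambda_N$, we obtain (4). Theorem 1 is proved.

By duality and reflection,
\begin{equation}
E_n(C^\psi_{\beta,p})_s\le\sup\{\|K*g\|_{p'}:\ \|g\|_{s'}\le1,\ g\perp\T\}. \tag{9}
\end{equation}
In either case of theorem 2 we have $q<1$. Hence $w_j\to q^j$, and $w_j\le(\frac{1+q}2)^j$ for large $n$. Lemma 3 with $(a,b)=(s',p')$, together with (3) and (9), gives (5). For the Gelfand widths we take $Y=\{f\perp\T\}$ and $(a,b)=(p,s)$. Theorem 2 is proved.

{\bf Proof of corollary 2.} For $r\ge2R$ the bound (3) holds for every $n$. Suppose that the upper bound fails along a sequence with $n\to\infty$ and $r\ge\varkappa n$. We may assume that $r/n\to\delta\in[\varkappa,\infty]$. Then $w_j=(1+j/n)^{-r}\to e^{-\delta j}$, and $w_j\le(1+\varkappa j/6)^{-6}$ when $\varkappa n\ge6$. Since $e^{-2\delta}<s'/p'$, this contradicts lemma 3 and (9). Corollary 2 is proved.

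\vskip 8mm
{\bf 4. Proof of lemma 1.}
In Sections 4 and 5 the letters $c,C,C_0$ in estimates denote positive absolute constants independent of $R$. For $n\ge2t_0$ put
$$
\omega(x)=\psi(nx)/\psi(n)\quad(x\ge\tfrac12),\qquad \rho=\rho(n)=-\omega'(1)\ge2R .
$$
Then
\begin{equation}
\omega(x)\le x^{-\rho},\qquad
|\omega^{(i)}(x)|\le C(x-\tfrac14)^{-\rho}\ \ (x\ge\tfrac54,\ i\le2),\qquad \omega''(1)\le8\rho^2 . \tag{10}
\end{equation}
The first inequality follows from the monotonicity of $\rho(t)$. It implies the second because $|\omega'|$ and $\omega''$ are nonincreasing. The third follows from $\omega''(1)/(2\rho^2)\le\omega(1-1/\rho)\le4$.

Since $t^R\psi(t)\to0$, we can choose $t_1\ge t_0$ so that the function
$$
\widetilde\psi(t)=\psi(t)\quad(t\ge t_1),\qquad \widetilde\psi(t)=\psi(t_1)(t_1/t)^R\quad(0<t<t_1)
$$
satisfies $\widetilde\psi(k)\le\psi(k)$ for all $k\in\mathbb N$. If $t_0=\frac12$, take $t_1=\frac12$. Let $n\ge2t_1$ and extend $\omega$ by $\omega(x)=\widetilde\psi(nx)/\psi(n)$. Then $x^R\omega(x)$ is nonincreasing on $(0,\infty)$.

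We may assume that $\deg B=n$, since the factors $(a-z)/(1-az)$ tend to $1$ in $L_2$ as $a\uparrow1$.

{\it Step 1. The main term.} Write $B^l=\sum_{k\ge l}b_l(k)z^k$ and set
$$
\Delta_{ml}[w]=\sum_k w(k/n)b_m(k)\overline{b_l(k)}-\delta_{ml}w(m).
$$
This expression vanishes for affine $w$, because
$$
\sum_kb_m(k)\overline{b_l(k)}=\delta_{ml},\qquad
\sum_kk\,b_m(k)\overline{b_l(k)}=\frac m{2\pi i}\oint B^{m-l-1}dB=mn\,\delta_{ml}.
$$
Let $\widetilde K$ be the kernel generated by $\widetilde\psi$. Then
\begin{equation}
\langle\widetilde K*(\varphi\circ B),g\circ B\rangle-J
=2\psi(n)\re e^{-i\theta}\sum_{m,l}\widehat\varphi(m)\overline{\widehat g(l)}\,\Delta_{ml}[\omega], \tag{11}
\end{equation}
where $m,l$ are positive and odd. All coefficients of $\varphi$ and $g$ have modulus at most $1$. The condition $J\ge\psi(n)/2$ and (10) give, for large $R$,
\begin{equation}
2\re e^{-i\theta}\widehat\varphi(1)\overline{\widehat g(1)}\ge\tfrac14,\qquad J\le3\psi(n). \tag{12}
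\end{equation}
Put $\omega_1(x)=\omega(x)-1+\rho(x-1)$ and
$$
D=\Delta_{11}[\omega]=\sum_k\omega_1(k/n)|b_1(k)|^2 .
$$
We shall show that $D$ dominates all other terms in (11).

Set $\mu(y)=\min(|y|,y^2)$ and $v=\max(1,\omega)$. We claim that
\begin{equation}
\omega_1(x)\ge\frac\rho4\mu(x-1),\qquad \omega_1\ge\frac{(\omega-1)^2}{4v},\qquad
\omega_1(x)\ge\frac{\omega(x)}2\ \ (x\le0.9). \tag{13}
\end{equation}
For $y\ge-\frac12$ the ratio $\omega_1(1+y)/y^2$ is nonincreasing, and $\omega_1(1+y)\ge\rho y-1$. Hence $\omega_1(1+y)$ is at least $\rho^2y^2/4$ for $-\frac12\le y\le2/\rho$, and at least $\rho y/2$ for $y\ge2/\rho$. For $y\ge0$ we have $1-\omega(1+y)\le\min(1,\rho y)$. For $-\frac12\le y\le0$ we have $\omega=1+\rho|y|+\omega_1\le(1+\sqrt{\omega_1})^2$ at the point $1+y$. These facts give (13) for $x\ge\frac12$. For $x<\frac12$ it follows from $\omega(x)\ge\omega(\frac12)\ge\rho^2/16$ and $\omega_1\ge\omega-1-\rho$.

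{\it Step 2. Low frequencies of the powers of $B$.} Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-1.1,1.1]$. Recall that a multiplier $w(k/N)$ acts on $L_1$ and $L_\infty$ with norm at most $C\int_{\mathbb R}(|w|+|w''|)$. Let $\Pi_N$ be the projection onto the frequencies $0\le k\le N$, and put $S_l(N)=\|\Pi_NB^l\|_2^2$.

We have $S_{l+1}(N)\le S_l(N)$, since $\Pi_NB^{l+1}=\Pi_N(B\,\Pi_NB^l)$. Next, let $F$ be the image of $B^l$ under the multiplier $\chi(2k/N)$. All frequencies of $(B^l-F)^2$ exceed $N$, so $\Pi_NB^{2l}=\Pi_N(F(2B^l-F))$. Since $\|F\|_\infty\le C$, we get $S_{2l}(N)\le C_0S_l(0.55N)$. Consequently
$$
S_l(N)\le C_0^jS_1(0.55^jN),\qquad 2^j\le l<2^{j+1},\quad j\ge1 .
$$
The function $v\,1_{(0,1.5^j]}$ is a positive mixture of indicators of intervals $(0,y]$. Moreover, $v(x/0.55^j)\le0.825^{jR}\omega(x)$ for $x\le0.825^j$. Using the last inequality of (13), we obtain for large $R$
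\begin{equation}
\sum_{k\le1.5^jn}v(k/n)|b_l(k)|^2\le(C_0\,0.825^R)^j\sum_{k\le0.9n}\omega(k/n)|b_1(k)|^2\le2l^{-R/10}D . \tag{14}
\end{equation}

{\it Step 3. Smooth multipliers.} We show that if $|w'|,|w''|\le1$, then
\begin{equation}
|\Delta_{ml}[w]|\le C\,ml\,D/\rho . \tag{15}
\end{equation}
Put $I_l=\sum_k\mu(k/n-l)|b_l(k)|^2$ and $u(t)=B(e^{it})e^{-int}$. By Parseval's identity,
$$
I_l\asymp\int_0^1\|u^l(\cdot+h/n)-u^l\|_2^2\,\frac{dh}{h^2}
$$
with absolute constants. Since $|u|=1$, this and (13) give $I_l\le Cl^2I_1\le Cl^2D/\rho$. Subtract from $w$ the affine function interpolating it at $m$ and $l$, or the tangent if $m=l$. The modulus of the difference is at most
$$
2\min(|x-m||x-l|,\,|x-m|,\,|x-l|)\le2\sqrt{\mu(x-m)\mu(x-l)} .
$$
The Cauchy--Schwarz inequality now gives (15).

{\it Step 4. Summation.} Let $m\le l$ be odd and $l\ge3$. Take a smooth function $0\le\chi_1\le1$, equal to $1$ on $[0,\frac54]$ and to $0$ on $[\frac32,\infty)$. Write $\omega=\chi_1(\omega-1)+w$. By the Cauchy--Schwarz inequality and (14),
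$$
|\Delta_{ml}[\chi_1(\omega-1)]|\le Cl^{-R/20}D .
$$
Here we use the second inequality of (13) if $m=1$, and $|\omega-1|\le v$ if $m\ge3$.

The function $w$ equals $1$ near $0$; extend it evenly. By (10), $|w^{(i)}(x)|\le C(1+|x|)^{-12}$ for $i\le2$. For $l$ below an absolute constant we apply (15) to $w$. For larger $l$ write $w=w_1+w_2$, where $w_1(x)=w(x)\chi(x/\sqrt l)$. The first two derivatives of $w_2$ are $O(l^{-6})$, so (15) gives $|\Delta_{ml}[w_2]|\le Cl^{-4}D/\rho$.

To estimate the remaining term put $l'=(l-1)/2$ and $N=1.1\sqrt l\,n$. The coefficients of $B^l$ up to order $N$ coincide with those of $\Pi_NB^{l'}\cdot\Pi_NB^{l'+1}$. Since $w_1(l)=0$ and $|B^m|=1$, the $L_1$ bound for multipliers gives
$$
|\Delta_{ml}[w_1]|\le C\|\Pi_NB^{l'}\cdot\Pi_NB^{l'+1}\|_1\le CS_{l'}(N)\le Cl^{-R/20}D .
$$
The last step is (14) for the index $l'$. It applies for large $l$ because $\log_21.5>\frac12$.

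Thus $|\Delta_{ml}[\omega]|=|\Delta_{lm}[\omega]|\le C(l^{-R/20}+l^{-4}/R)D$. For large $R$ the sum of these quantities over all $(m,l)\ne(1,1)$ is at most $D/16$. By (11) and (12),
\begin{equation}
\langle\widetilde K*(\varphi\circ B),g\circ B\rangle\ge J+\psi(n)D/8 . \tag{16}
\end{equation}
Since $g\circ B\perp1$ and $\|g\circ B\|_{s'}\le1$, this proves the lemma when $\widetilde K=K$.

{\it Step 5. Return to $K$.} In this step the constants may depend on $\psi$. Suppose that $\|c+K*(\varphi\circ B)\|_s<J$. By (12), for $1\le k<t_1$,
$$
\widehat\varphi(1)b_1(k)+\sum_{3\le m\le k}\widehat\varphi(m)b_m(k)=O(\psi(n)),\qquad|\widehat\varphi(1)|\ge\tfrac18 .
$$
For $m\ge3$ the number $b_m(k)$ is a homogeneous polynomial of degree $m$ in $b_1(1),\dots,b_1(k-1)$. Induction on $k$ gives $\varepsilon:=\max_{k<t_1}|b_1(k)|=O(\psi(n))$.

In $\langle(K-\widetilde K)*(\varphi\circ B),g\circ B\rangle$ the term with $m=l=1$ is nonnegative, by (12) and $\widetilde\psi(k)\le\psi(k)$. The other terms are $O(\varepsilon^4)$. By (13), $\psi(n)D\ge\psi(t_1)\varepsilon^2/2$. So for $n\ge n_0(\psi)$ the inequality (16) gives $\langle K*(\varphi\circ B),g\circ B\rangle\ge J$, a contradiction. Lemma 1 is proved.

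\vskip 8mm
{\bf 5. Proof of lemma 2.}
On the line we write $e_u(x)=e^{-iux}$ and $\widehat\phi=\int e_u\,\phi(u)\,du$, and we denote the inverse transform by $\check f$. For a bounded function $\Omega$ on $\mathbb R$ put
$$
m_\Omega(k)=\sum_{l\ \rm odd}\widehat K(ln)\,\Omega(k/n-l),\qquad k\in\mathbb Z .
$$
Let $\mathcal C$ be the set of those $\Omega$ for which $\Omega(0)\ge0$ and
\begin{equation}
\Big|\sum_km_\Omega(k)\widehat\varphi(k)\overline{\widehat g(k)}\Big|\le\Omega(0)\Lambda_n(p,s)\|\varphi\|_p\|g\|_{s'} \tag{17}
\end{equation}
for all $s\le p$ and all real trigonometric polynomials $\varphi,g$. This is a convex cone, closed under bounded pointwise limits and positive mixtures. It suffices to find $\Omega\in\mathcal C$ with
\begin{equation}
\Omega(0)=1,\qquad\Omega(-x)=\overline{\Omega(x)},\qquad m_\Omega(k)=\widehat K(k)\quad(|k|\ge n). \tag{18}
\end{equation}
Indeed, $m_\Omega(k)$ are then the coefficients of $K-T$ for some $T\in\T$, and (17) extends to all $\varphi,g$ by Fej\'er means.

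{\it Step 1. Elements of the cone.} Let $\phi_1,\phi_2\in L_1(\mathbb R)$ be nonnegative, with $\widehat\phi_i(2\nu)=0$ for all integers $\nu\ne0$. We claim that $\widehat\phi_1\widehat\phi_2\in\mathcal C$.

We may assume that $\widehat\phi_i(0)=1$. The functions $\Phi_i(t)=2\pi n\sum_j\phi_i(n(t+2\pi j))$ are nonnegative and have coefficients $\widehat\phi_i(k/n)$. Hence the average of their $2n$ shifts by multiples of $\pi/n$ equals $1$. For $\Omega=\widehat\phi_1\widehat\phi_2$ the numbers $m_\Omega(k)$ are the coefficients of $K_n\cdot(\Phi_1*\Phi_2)$. So the sum in (17) equals
$$
\frac1{2\pi}\int_{-\pi}^\pi\langle K_n*\varphi_y,g_y\rangle\,dy,\qquad
\varphi_y=A_n\big(\Phi_2(y-\cdot)\varphi\big),\quad g_y=A_n\big(\Phi_1(\cdot-y)g\big).
$$
By Jensen's inequality, the function $y\mapsto\|\varphi_y\|_p$ has $L_p$ norm at most $\|\varphi\|_p$. Likewise $y\mapsto\|g_y\|_{s'}$ has $L_{s'}$ norm at most $\|g\|_{s'}$. Since $\frac1p+\frac1{s'}\le1$, H\"older's inequality proves the claim.

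Fix an even Schwartz probability density $h$ such that $\widehat h$ is positive on $[-\frac32,\frac32]$ and vanishes outside $(-2,2)$. Taking $\phi_1=h$ and $\phi_2=h*\phi$, we get
\begin{equation}
\widehat h^{\,2}\widehat\phi\in\mathcal C\qquad\text{for }0\le\phi\in L_1(\mathbb R). \tag{19}
\end{equation}
Next, for $\nu\in\mathbb N$ and real $u,u',\gamma,\vartheta$ take
$$
\phi_1(t)=h(t)(1+\cos(2\nu t+\vartheta))+h(t-u)(1-\cos(2\nu t+\vartheta)).
$$
Define $\phi_2$ in the same way with $h*h$, $u'$, $\gamma-\vartheta$ in place of $h$, $u$, $\vartheta$. Both transforms vanish at the nonzero even integers. Averaging $4\widehat\phi_1\widehat\phi_2$ over $\vartheta$, we find that
\begin{equation}
4\big[\widehat h^{\,3}(1+e_u)(1+e_{u'})\big](x)+\sum_\pm e^{\pm i\gamma}\big[\widehat h^{\,3}(1-e_u)(1-e_{u'})\big](x\mp2\nu)\in\mathcal C . \tag{20}
\end{equation}

{\it Step 2. Perturbations near even integers.} Write $[f]_I=\sum_{i=0}^3\int_I|f^{(i)}|$ and $[f]=[f]_{\mathbb R\setminus\{0\}}$. Let $f$ be continuous and compactly supported, with $f(0)=0$ and with three integrable derivatives on each side of $0$. We claim that for each $\nu\in\mathbb N$ there is a function $\phi$ such that
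\begin{equation}
0\le\phi(t)\le\frac{C[f]}{1+t^2},\qquad
(\widehat h^{\,2}\widehat\phi)(x)+(\widehat h^{\,3}f)(x-2\nu)+\overline{(\widehat h^{\,3}f)(-x-2\nu)}\in\mathcal C . \tag{21}
\end{equation}

Integration by parts gives
\begin{equation}
|\check f(t)|\le\frac{C[f]}{1+t^2},\qquad|\check f(t)-\check f(-t)|\le\frac{C[f]}{(1+|t|)^3}, \tag{22}
\end{equation}
since the jump of $f'$ at $0$ contributes an even term. The condition $f(0)=0$ is not needed for (22). Using it, we write
$$
f(x)=\int\check f(u)(\cos ux-1)\,du-\frac i2\int(\check f(u)-\check f(-u))\sin ux\,du .
$$
Insert here the identities
$$
2(1-\cos ux)=(1-e_u)(1-e_{-u}),\qquad
2i\sin ux=\sum_{j\ge0}2^{-j-1}\big[(1-e_{2^ju})^2-(1-e_{-2^ju})^2\big],
$$
the second of which telescopes. Since $\sum_j4^{-j}(1+2^{-j}|u|)^{-3}\le C/(1+u^2)$, we obtain
$$
f=\sum_\pm\int(1-e_u)(1-e_{\pm u})\,\sigma_\pm(u)\,du,\qquad|\sigma_\pm(u)|\le\frac{C[f]}{1+u^2}.
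$$
Integrate (20), with $u'=\pm u$ and $\gamma=\arg\sigma_\pm(u)$, against $|\sigma_\pm(u)|\,du$, and add the two results. This gives the inclusion in (21). The function $\phi$ is the convolution of $h$ with a positive measure which consists of an atom at $0$ of mass at most $C[f]$ and a density bounded by $C[f]/(1+t^2)$. So the bound in (21) also holds.

{\it Step 3. Construction of $\Omega$.} Let $\omega,\rho$ be as in (10), and put $\kappa(x)=\omega(|x|)e^{-i\theta\,{\rm sign}\,x}$ for $|x|\ge1$. The real function $F(\tau)=\sum_{l\ \rm odd}\kappa(l)e^{il\tau}$ has a zero $\tau_0$, because $F(\tau+\pi)=-F(\tau)$. Put $\zeta=e^{2i\tau}$, $\zeta_0=e^{2i\tau_0}$, and for $0\le\xi\le2$ set
$$
F_\xi(\tau)=e^{-i\tau}\sum_{\nu\ne0}\kappa(2\nu-1+\xi)(\zeta^\nu-\zeta_0^\nu).
$$
Then $F_0=F$ and $\overline{F_{2-\xi}}=\zeta F_\xi$. Also $F_\xi=e^{-i(\tau+\theta)}(\zeta-\zeta_0)(\omega(1+\xi)+U_\xi)$, where
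$$
U_\xi=e^{i\theta}\sum_{\nu\ne0,1}\kappa(2\nu-1+\xi)\frac{\zeta^\nu-\zeta_0^\nu}{\zeta-\zeta_0}=:\sum_\nu u_\nu(\xi)\zeta^\nu .
$$
Each fraction has $|\nu|$ nonzero coefficients, all of modulus $1$. By (10) and the equality $\int_x^\infty|\omega'''|=\omega''(x)$,
$$
\sum_\nu[u_\nu]_{[0,1]}\le C(3/2)^{-\rho},\qquad\sum_\nu[u_\nu]_{[0,2]}<\infty,\qquad[\omega]_{[1,2]}\le C\rho^2 .
$$
For large $R$, therefore, $1+U_0$ is invertible in the algebra of absolutely convergent Fourier series. Define $\Omega$ by
\begin{equation}
\frac{F_\xi}F=\frac{\omega(1+\xi)+U_\xi}{1+U_0}=\sum_\nu\Omega(2\nu+\xi)\zeta^\nu,\qquad0\le\xi\le2 . \tag{23}
\end{equation}
The values $\xi=0$ and $\xi=2$ both give $\Omega(2\nu)=\delta_{\nu0}$. Thus $\Omega$ is continuous and has three integrable derivatives between consecutive even integers. The symmetry of $F_\xi$ gives $\Omega(-x)=\overline{\Omega(x)}$. Multiplying (23) by $F$ and comparing the coefficients of $e^{il\tau}$, $l\ne-1$, we obtain the last condition of (18).

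Let $\chi_0$ be smooth and even, supported in $[-\frac32,\frac32]$, with $\sum_\nu\chi_0(x-2\nu)=1$. Put $\eta=\chi_0/\widehat h^{\,3}$, extended by zero, and
$$
f_\nu(x)=\eta(x)\Omega(x+2\nu),\qquad w(x)=\omega(1+|x|).
$$
Then $\Omega(x)=\sum_\nu(\widehat h^{\,3}f_\nu)(x-2\nu)$, $f_{-\nu}(x)=\overline{f_\nu(-x)}$, and $f_\nu(0)=0$ for $\nu\ne0$. The formula (23) for $0\le\xi\le1$, the symmetry of $\Omega$ and (10) give
\begin{equation}
[f_0-\eta w]+\sum_{\nu\ne0}[f_\nu]\le C\rho^2(3/2)^{-\rho}. \tag{24}
\end{equation}

{\it Step 4. Positivity.} On $(0,\infty)$ the function $w''$ is a positive mixture of indicators of intervals $(0,y)$. Hence
$$
\pi\check w(t)=\frac1{t^2}\int_0^\infty w''(x)(1-\cos xt)\,dx\ge c\int_0^\infty w''(x)\min(t^{-2},x^2)\,dx\ge c\rho\min(t^{-2},\rho^{-2}).
$$
The last step uses $|w'(1/(16\rho))|\ge\rho/2$, which follows from (10).

Since $\eta(0)=1$ and $\eta'(0)=0$, the function $u=(\eta-1)w$ is continuously differentiable, and
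$$
\int|u|\le C\int x^2w\le\frac C{\rho^3},\qquad\int|u''|\le C\int_0^\infty(w+x|w'|+x^2w'')\le\frac C\rho .
$$
So $|\check u(t)|\le C\rho^{-1}\min(t^{-2},\rho^{-2})$. Together with (22) and (24), this shows that for large $R$ both $\check f_0(t)$ and $(h*\check f_0)(t)$ are at least $c\rho^{-1}/(1+t^2)$.

For $\nu\ge1$ let $\phi^{(\nu)}$ be the function given by (21) for $f=f_\nu$. By (24), the function $\phi^{(0)}=h*\check f_0-\sum_{\nu\ge1}\phi^{(\nu)}$ is nonnegative for large $R$. Therefore (19) and (21) give
$$
\Omega=\widehat h^{\,2}\widehat{\phi^{(0)}}+\sum_{\nu\ge1}\Big(\widehat h^{\,2}\widehat{\phi^{(\nu)}}+(\widehat h^{\,3}f_\nu)(\cdot-2\nu)+(\widehat h^{\,3}f_{-\nu})(\cdot+2\nu)\Big)\in\mathcal C .
$$
Lemma 2 is proved.

\vskip 8mm
{\bf 6. Proof of lemma 3.}
For a complex trigonometric polynomial $U$ of degree at most $M$ and $1\le s\le\infty$,
\begin{equation}
\|\re(Ue^{inx})\|_s=\gamma_s\|U\|_s\big(1+O(M/n)\big). \tag{25}
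\end{equation}
This is a relative of lemma 1 of \cite{SS}. To prove it, consider the function $\vartheta\mapsto\|\re(Ue^{i(nx+\vartheta)})\|_s$. Its $L_s$ norm is $\gamma_s\|U\|_s$. A translation of $x$ and Bernstein's inequality show that its oscillation is $O(M/n)\|U\|_s$.

{\it Step 1. Two expansions of second order.} Let $\mathcal J$ be the set of positive integers not divisible by $2n$. Let $F(x)=\mathcal F(nx)$ be alternating, where the $C^2$ distance from $\mathcal F$ to the translates of $\cos$ tends to $0$ as $n\to\infty$. Let $Z$ have spectrum in $\mathcal J$ and satisfy $\sum j^2|\widehat Z(j)|=O(Y)$, where $Y\to0$. We claim that
\begin{equation}
\|F+\re(Ze^{inx})\|_s=\|F\|_s\Big(1+\frac s4\|Z\|_2^2+o(Y^2)\Big),\qquad1<s<\infty, \tag{26}
\end{equation}
\begin{equation}
E_n\big(F+\re(Ze^{inx})\big)_s\le\|F\|_s\Big(1+\frac1{s'}\|Z\|_2^2+o(Y^2)\Big),\qquad1<s\le\infty . \tag{27}
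\end{equation}

After a translation we may assume that $\mathcal F$ attains its maximum at $0$. Then $\mathcal F\to\cos$ in $C^2$. Form $Z^*$ from $Z$ by replacing each frequency with its residue modulo $2n$ in $(0,2n)$. Then $\|Z-Z^*\|_\infty=o(Y)$, the functions $Z$ and $Z^*$ agree at the points $x_\nu=\nu\pi/n$, and $\re(\overline{Z^*}e^{inx})\in\T$. For fixed real $\mu$ put
$$
V=Z+\mu\overline{Z^*},\qquad u=\re(Ve^{inx}).
$$
We have $A_nu=0$ and $\|V\|_\infty+\|V'\|_\infty=O(Y)$.

Let $1<s<\infty$. In the Taylor expansion of $\|F+u\|_s^s$ the linear term vanishes, since $|F|^{s-1}{\rm sign}\,F$ is alternating. Hence
$$
\|F+u\|_s^s=\|F\|_s^s+\frac{s(s-1)}2\langle|\cos nx|^{s-2},u^2\rangle+o(Y^2).
$$
For $s<2$ the neighbourhoods of the zeros of $F$ cause no difficulty. The remainder after the linear term is at most $C|F|^{s-2}u^2$, and the functions $|\mathcal F|^{s-2}$ are uniformly integrable because $\mathcal F\to\cos$ in $C^1$.

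On each interval $[x_\nu,x_{\nu+1}]$ the function $V$ is constant up to $O(Y/n)$. Using the identity $(s-1)\langle|\cos|^{s-2},\sin^2\rangle=\gamma_s^s$, we get
$$
\frac{\|F+u\|_s}{\|F\|_s}=1+\frac{(s-1)\|\re V\|_2^2+\|\im V\|_2^2}2+o(Y^2)
$$
$$
=1+\frac{(s-1)(1+\mu)^2+(1-\mu)^2}4\|Z\|_2^2+o(Y^2).
$$
The choice $\mu=0$ gives (26), and $\mu=2/s-1$ gives (27).

Let $s=\infty$ and take $\mu=-1$. Write $2(\im Z)^2-\|Z\|_2^2=\re U$, where $U$ has only negative frequencies and $\sum|j\widehat U(j)|=O(Y^2)$. Let $U_n$ be the part of $U$ with frequencies in $[-n,-1]$, and put $T=\re(U_ne^{inx})\in\T$. Set $y_\nu=\im Z(x_\nu)$. For $x=x_\nu+\tau/n$, $|\tau|\le\pi/2$, we have
$$
(-1)^\nu u(x)=-2y_\nu\sin\tau+O(Y|\tau|/n),
$$
$$
(-1)^\nu T(x)=2y_\nu^2-\|Z\|_2^2+O(Y^2|\tau|)+o(Y^2).
$$
The maximum of $|F+u-T|$ is attained at a point with $\tau=o(1)$, where this function has sign $(-1)^\nu$. So the maximum is at most
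$$
\|F\|_\infty+\|Z\|_2^2-\tfrac12(\tau+2y_\nu)^2+o(\tau^2+Y^2)\le\|F\|_\infty+\|Z\|_2^2+o(Y^2).
$$
Since $\|F\|_\infty\to1$, this proves (27).

{\it Step 2. Reduction to small perturbations.} Normalize $\psi(n)=1$ and write $\Lambda_n=\Lambda_n(a,b)$. Suppose that for infinitely many $n$ there is $g\perp\T$ with
\begin{equation}
\|g\|_a=1,\qquad\|K*g\|_b>\Lambda_n . \tag{28}
\end{equation}
After a translation and passage to a subsequence, $\widehat g(n)\ge0$ and $\widehat g(n+j)\to G_j$ for each $j\ge0$. Put $G(z)=\sum G_jz^j$. Testing $g$ against $\re(Ue^{inx})$ and using (25), we find that
$$
\Big|\sum_{j\ge0}\widehat U(j)\overline{G_j}\Big|\le\gamma_{a'}\|U\|_{a'}
$$
for every trigonometric polynomial $U$. Hence $\|G\|_{H^a}\le\gamma_{a'}$.

By (25) and the conditions on $w_j$, $\|K*g\|_b\to2\gamma_b\|G(qe^{ix})\|_b$. By (2), $\Lambda_n\to2\gamma_b\gamma_{a'}$. Thus (28) and (6) give
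$$
\|G(qe^{ix})\|_b\ge\gamma_{a'}\ge\|G\|_{H^a}\ge\big\|G\big(\sqrt{a/b}\,e^{ix}\big)\big\|_b .
$$
The integral means of a nonconstant analytic function increase strictly with the radius. Therefore $G\equiv\gamma_{a'}$.

It follows that the numbers $z_j=\widehat g(n+j)/\widehat g(n)$ are uniformly bounded and tend to $0$ for each $j\ge1$. Put
$$
Y^2=\sum_{j\in\mathcal J}w_j|z_j|^2,\qquad Z(x)=\sum_{j\in\mathcal J}w_jz_je^{ijx}.
$$
Then $Y\to0$. Also $Y>0$, since otherwise $K*g=K_n*g$, contrary to (28). The Cauchy--Schwarz inequality gives $\sum j^2|\widehat Z(j)|=O(Y)$. Since $\sup_{j\ge1}w_j\to q$, we have $\|Z\|_2^2\le(q+o(1))Y^2$.

{\it Step 3. Comparison.} We have $K*g=K_n*g+2\widehat g(n)\re(Ze^{i(nx-\theta)})$. The function $F=K_n*g/(2\widehat g(n))$ satisfies the conditions of step 1, because $\sum_{\nu\ge1}\nu^2w_{2\nu n}\to0$. By (26),
\begin{equation}
\|K*g\|_b\le\|K_n*g\|_b\Big(1+\Big(\frac{bq}4+o(1)\Big)Y^2\Big). \tag{29}
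\end{equation}

Choose $\varphi$ with $\|\varphi\|_{b'}=1$ and $\langle K_n*g,\varphi\rangle=\|K_n*g\|_b$. This norm tends to $2\gamma_b\gamma_{a'}$, so $d=2|\widehat\varphi(n)|$ is bounded away from $0$. The function $F_1=d^{-1}K_n(-\,\cdot)*\varphi$ therefore also satisfies the conditions of step 1, and
$$
d\langle g,F_1\rangle=\|K_n*g\|_b,\qquad d\|F_1\|_{a'}\le\Lambda_n,\qquad0<\langle g,F_1\rangle\le\widehat g(n)+o(1).
$$
Moreover, $\langle g,\re(Ze^{inx})\rangle=\widehat g(n)Y^2$. For fixed $t>0$, the condition $g\perp\T$ and (27) give
$$
\langle g,F_1\rangle\big(1+(t-o(1))Y^2\big)\le\langle g,F_1+t\re(Ze^{inx})\rangle\le\|F_1\|_{a'}\Big(1+\Big(\frac{t^2q}a+o(1)\Big)Y^2\Big).
$$
Combining this with (29), we obtain
$$
\|K*g\|_b\le\Lambda_n\Big(1+\Big(\frac{bq}4+\frac{t^2q}a-t+o(1)\Big)Y^2\Big).
$$
For $t=\sqrt{ab}/2$ the coefficient of $Y^2$ tends to $\frac b2(q-\sqrt{a/b})<0$. This contradicts (28). Lemma 3 is proved.

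\vskip 8mm
{\bf 7. Proof of theorem 3.}
Put $a=s'$ and $b=p'$, so that $\frac1a-\frac1b=\frac1p-\frac1s$. We first show that
\begin{equation}
H_{a,b}(e^{-\delta})\sim\mathcal H_{a,b}\,(2\pi/\delta)^{1/a-1/b},\qquad\delta\downarrow0 . \tag{30}
\end{equation}
For $b=\infty$ this follows from the explicit formulas in Section 2. Let $b<\infty$, $L=2\pi/\delta$ and $\widetilde G(z)=G(e^{i\delta z})$. Then $L^{1/b-1/a}H_{a,b}(e^{-\delta})$ is the supremum of $\|\widetilde G(\cdot+i)\|_{L_b[0,L]}$ under the condition $\|\widetilde G\|_{L_a[0,L]}=1$.

The functions $f$ with $\widehat f\in C_c^\infty(0,\infty)$ are dense in $H^a(\mathbb C_+)$. Their $L$--periodizations show that the lower limit of this supremum is at least $\mathcal H_{a,b}$.

For the converse, let $\Phi$ be outer in $\mathbb C_+$ with $|\Phi(x)|=\min(1,|x|^{-m})$, $m\ge2$. Put $f_y(z)=\widetilde G(z)\Phi(\sqrt\delta(z-y))$. Since $\sqrt\delta L\to\infty$, we have $\|f_y\|_{L_a(\mathbb R)}\le1+o(1)$ uniformly in $y$ and $G$. Hence
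$$
\|f_y(\cdot+i)\|_{L_b(\mathbb R)}^b\le(\mathcal H_{a,b}^b+o(1))\|f_y\|_{L_a(\mathbb R)}^a .
$$
Integration over $y\in[0,L]$ gives
$$
\|\widetilde G(\cdot+i)\|_{L_b[0,L]}^b\,\|\Phi(\cdot+i\sqrt\delta)\|_{L_b(\mathbb R)}^b\le(\mathcal H_{a,b}^b+o(1))\|\Phi\|_{L_a(\mathbb R)}^a .
$$
Letting $\delta\to0$ and then $m\to\infty$, we obtain (30). Thus (8) follows from (7).

To prove (7), put $\delta=\alpha rn^{r-1}$, $q=e^{-\delta}$, $H=H_{a,b}(q)$, $N=\max(1,1/\delta)$ and $M=\lceil\sqrt{nN}\,\rceil$. Then $N=o(M)$ and $M=o(n)$. By (30) and $H\ge1$, we have $N^{1/a-1/b}=O(H)$. Let $\sigma$ be the Fej\'er operator with multiplier $\sigma_j=(1-|j|/M)_+$, and let $w_j=\psi(n+j)/\psi(n)$.

Let $\varepsilon_j=0$ for $j\le0$. For $j\ge1$ let $\varepsilon_j$ be either of the sequences $w_j-q^j\sigma_j$ and $q^j(1-\sigma_j^2)$. Then
$$
\sum|\varepsilon_j|=o(N),\qquad\sum|\varepsilon_{j+1}-\varepsilon_j|^2=O(1/N).
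$$
The first relation follows by dominated convergence. Indeed, for $r<1$ we have $e^{-\delta j}\le w_j\le(1+\delta j/\rho)^{-\rho}$ with $\rho=n\delta\to\infty$; for $r=1$ we have $w_j=q^j$; and for $r>1$ we have $w_j\le q^j$ with $q\to0$. The second relation holds because the increments are $O(1/N)$ and the total variation is bounded.

The kernel $k=\sum\varepsilon_je^{ijx}$ therefore satisfies $\|k\|_\infty=o(N)$. By the Cauchy--Schwarz inequality with the weight $1+N^2|1-e^{ix}|^2A^{-1}$, $A\ge1$,
$$
\|k\|_1^2\le C\frac{\sqrt A}N\Big(\sum\varepsilon_j^2+\frac{N^2}A\sum|\varepsilon_{j+1}-\varepsilon_j|^2\Big).
$$
Since $A$ is arbitrary, $\|k\|_1=o(1)$. By Young's inequality, convolution with $|k|$ has norm $o(H)$ both from $L_p$ to $L_s$ and from $L_a$ to $L_b$.

Using the first sequence $\varepsilon_j$, we see that $E_n(C^{\alpha,r}_{\beta,p})_s/\psi(n)$ differs by $o(H)$ from
$$
E^\circ=\sup_{\|\varphi\|_p\le1,\ \varphi\perp1}E_n(K^\circ*\varphi)_s,\qquad
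K^\circ(x)=2\re\Big(e^{i(nx-\theta)}\sum_{j\ge0}q^j\sigma_je^{ijx}\Big).
$$

Let $g\perp\T$ and $\|g\|_a\le1$. Then $G=\sigma(ge^{-inx})$ is an analytic polynomial. Since $\re\langle G,U\rangle=\langle g,\re(e^{inx}\sigma U)\rangle$ for every $U$, the formula (25) gives $\|G\|_a\le\gamma_s+o(1)$. Also $K^\circ*g=2\re(e^{i(nx-\theta)}G(qe^{ix}))$. By (25) and the duality used in (9),
$$
E^\circ\le(2\gamma_b\gamma_s+o(1))H .
$$

For the lower bound take $\|G\|_{H^a}=1$ and put $U=\sigma^2(G(qe^{ix}))$, $u=\re(Ue^{inx})$. Let $f=K^\circ*\varphi-T$ with $T\in\T$, and let $\Phi_M$ be the kernel of $\sigma$. Since $\deg f<n+M$, comparison of Fourier coefficients gives
$$
\frac1{2n}\sum_{\nu=0}^{2n-1}(-1)^\nu\Phi_M\Big(\frac{\nu\pi}n\Big)f\Big(x-\frac{\nu\pi}n\Big)=2\re\big(e^{inx}\sigma(fe^{-inx})\big).
$$
The moduli of the weights on the left add up to $1$. By (25),
$$
\|f\|_s\ge(2\gamma_s-o(1))\,|\langle\sigma(fe^{-inx}),G\rangle|\ge(2\gamma_s-o(1))\langle\varphi,u\rangle .
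$$
The polynomial $T$ does not contribute to the middle term, because $G$ is analytic. The supremum of $\langle\varphi,u\rangle$ over the admissible $\varphi$ equals
$$
\inf_{c\in\mathbb R}\|u-c\|_b\ge\tfrac12\|u(\cdot+\pi/n)-u\|_b=(\gamma_b+o(1))\|U\|_b .
$$
Using the second sequence $\varepsilon_j$, we have $\|U\|_b=\|G(qe^{ix})\|_b+o(H)$. All these estimates are uniform in $G$, so $E^\circ\ge(2\gamma_b\gamma_s-o(1))H$. Theorem 3 is proved.

{\bf Remark 1.} {\it We have not computed the constant $R$, and the numbers $n_1,n_2$ come from a compactness argument. For $p<s$ and $q^2\ge s'/p'$, with $q$ as in theorem 2, our results give the lower bound {\rm(3)} and the asymptotics {\rm(7)} of the best approximations. They do not determine the Kolmogorov widths in that range.}

\begin{thebibliography}{99}

\bibitem{Step} {\sc Stepanets, A.I.:} Methods of Approximation Theory. VSP, Leiden (2005).

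\bibitem{SS} {\sc Serdyuk, A.S., Stepanyuk, T.A.:} Uniform approximations by Fourier sums on classes of generalized Poisson integrals. arXiv:1603.01891; Analysis Math. \textbf{45}(1), 201--236 (2019).

\bibitem{Nagy} {\sc Nagy, B.:} \"Uber gewisse Extremalfragen bei transformierten trigonometrischen Entwicklungen. I. Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss. Leipzig \textbf{90}, 103--134 (1938).

\bibitem{Nik} {\sc Nikol'skii, S.M.:} Approximation of functions by trigonometric polynomials in the mean. Izv. Akad. Nauk SSSR, Ser. Mat. \textbf{10}, 207--256 (1946).

\bibitem{Shev} {\sc Shevaldin, V.T.:} Widths of classes of convolutions with Poisson kernel. Math. Notes \textbf{51}, 611--617 (1992).

\bibitem{Ser26} {\sc Serdyuk, A.S.:} Best approximations of classes of convolutions generated by linear combinations of analytic kernels with synchronized phase shifts. arXiv:2612.06362 (2026).

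\bibitem{Pin} {\sc Pinkus, A.:} $n$-Widths in Approximation Theory. Springer, Berlin (1985).

\bibitem{BT} {\sc Buslaev, A.P., Tikhomirov, V.M.:} Spectra of nonlinear differential equations and widths of Sobolev classes. Math. USSR-Sb. \textbf{71}(2), 427--446 (1992).

\bibitem{Kush} {\sc Kushpel', A.K.:} Sharp estimates of the widths of convolution classes. Math. USSR-Izv. \textbf{33}(3), 631--649 (1989).

\bibitem{StSer} {\sc Serdyuk, A.S., Stepanets, A.I.:} Lower bounds for widths of classes of convolutions of periodic functions in the metrics of $C$ and $L$. Ukr. Mat. Zh. \textbf{47}(8), 1112--1121 (1995).

\bibitem{Ser99} {\sc Serdyuk, A.S.:} Widths and best approximations for classes of convolutions of periodic functions. Ukr. Math. J. \textbf{51}, 748--763 (1999).

\bibitem{SB} {\sc Serdyuk, A.S., Bodenchuk, V.V.:} Exact values of Kolmogorov widths of classes of Poisson integrals. J. Approx. Theory \textbf{173}, 89--109 (2013).

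\bibitem{SSok1} {\sc Serdyuk, A.S., Sokolenko, I.V.:} Asymptotic estimates for the best uniform approximations of classes of convolution of periodic functions of high smoothness. arXiv:2008.01450 (2020).

\bibitem{SSok2} {\sc Serdyuk, A.S., Sokolenko, I.V.:} Asymptotic estimates for the widths of classes of functions of high smoothness. arXiv:2304.04586 (2023).

\bibitem{Tem} {\sc Temlyakov, V.N.:} On estimates of the widths of classes of infinitely differentiable functions. Mat. Zametki \textbf{47}(5), 155--157 (1990).

\bibitem{SS2} {\sc Serdyuk, A.S., Stepanyuk, T.A.:} Estimates for the best approximations of the classes of infinitely differentiable functions in uniform and integral metrics. Ukr. Math. J. \textbf{66}(9), 1393--1407 (2015).

\bibitem{Ser04} {\sc Serdyuk, A.S.:} On one linear method of approximation of periodic functions. Zb. Pr. Inst. Mat. NAN Ukr. \textbf{1}(1), 294--336 (2004).

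\bibitem{Weis} {\sc Weissler, F.B.:} Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. J. Funct. Anal. \textbf{37}, 218--234 (1980).

\bibitem{FS} {\sc Fisher, S.D., Stessin, M.I.:} The $n$-width of the unit ball of $H^q$. J. Approx. Theory \textbf{67}(3), 347--356 (1991).

\bibitem{FM} {\sc Fisher, S.D., Micchelli, C.A.:} The $n$-width of sets of analytic functions. Duke Math. J. \textbf{47}, 789--801 (1980).

\bibitem{Osip} {\sc Osipenko, K.Yu.:} On the precise values of $n$-widths for classes defined by cyclic variation diminishing operators. Sb. Math. \textbf{188}(9), 1371--1383 (1997).

\bibitem{Jod} {\sc Jodeit, M.:} Restrictions and extensions of Fourier multipliers. Studia Math. \textbf{34}, 215--226 (1970).

\bibitem{Gar} {\sc Garnett, J.B.:} Bounded Analytic Functions. Academic Press, New York (1981).

\end{thebibliography}
\end{document}
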